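\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Mackey Embedding for Almost Connected Lie Groups]{The Mackey Embedding for Almost Connected Lie Groups and Mapping Cone Fields of Reduced Group C*-Algebras}
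\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every almost connected Lie group contracts to a motion group, and the contraction gives rise to a continuous field of reduced group $C^*$-algebras. Higson and Rom\'an showed that for complex reductive groups this field is the mapping cone of an embedding, and with Clare they extended the result to real linear reductive groups. Our aim is to find the exact scope of their theorem. We shall prove that it holds if and only if the group, together with its maximal compact subgroup, is locally the product of a semisimple Riemannian symmetric pair and a motion group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{motion group} of an almost connected Lie group $G$, with maximal compact subgroup $K$, is the semidirect product
\[
G_0=K\ltimes \lie g/\lie k .
\]
For reductive $G$, Mackey \cite{Mac75} proposed that the representations of $G$ and $G_0$ should correspond, and a bijection between the two tempered duals was eventually constructed by Higson \cite{Hig08} in the complex case and by Afgoustidis \cite{Afg21} in the real case.

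Reductive or not, $G$ is joined to $G_0$ by a smooth family of groups $G_t$, with $G_t=G$ for $t\ne0$, and hence by a continuous field $\{C^*_r(G_t)\}_{t\in\R}$, the \emph{deformation field}. Higson and Rom\'an \cite{HR20} determined this field for connected complex reductive groups. They built a one-parameter group of automorphisms $\alpha_t$ of $C^*_r(G)$ for which the limit
\[
\alpha(f_0)=\lim_{t\to0}\alpha_t(f_t)
\]
exists for each continuous section $\{f_t\}$. The result is an embedding $\alpha\colon C^*_r(G_0)\to C^*_r(G)$, and the deformation field is its \emph{mapping cone}: up to isomorphism, a continuous section is a continuous path in $C^*_r(G)$ whose value at $0$ belongs to the image of $\alpha$. Clare, Higson and Rom\'an \cite{CHR25} used the theory of $R$-groups to prove the same for linear real reductive groups; see also \cite{AC26}. As is pointed out in \cite{HR20}, the statement is elementary for a semidirect product of a compact group and a vector group.

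The statement makes sense for all almost connected Lie groups, and we shall decide exactly when it is true.

\begin{definition*}
An almost connected Lie group $G$ with maximal compact subgroup $K$ is of \emph{Mackey type} if there are Lie algebra decompositions
\[
\lie g=\lie g_1\oplus(\lie k_2\ltimes\lie v),\qquad \lie k=\lie k_1\oplus\lie k_2 ,
\]
where $\lie g_1$ is semisimple without compact factors, $\lie k_1$ is the fixed algebra of a Cartan involution of $\lie g_1$, and $\lie v$ is an abelian ideal. Any of the summands may be zero.
\end{definition*}

\begin{theorem*}
The following conditions on an almost connected Lie group $G$ are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ is of Mackey type.
\item There is a pointwise norm-continuous one-parameter group of automorphisms $\{\alpha_t\}_{t>0}$ of $C^*_r(G)$ such that $\lim_{t\to0}\alpha_t(f_t)$ exists for every continuous section $\{f_t\}$ of the deformation field.
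\item The deformation field is isomorphic to the mapping cone field of an embedding $C^*_r(G_0)\to C^*_r(G)$.
\item Over $[0,1]$, the deformation field is isomorphic to the mapping cone field of some embedding of $C^*$-algebras.
\end{enumerate}
\end{theorem*}

That (i) implies the other conditions is shown in Section~\ref{sec-scaling}. This contains the embedding and mapping cone theorems of \cite{HR20} and \cite{CHR25}. It also covers nonlinear groups, groups whose components act by outer automorphisms, and certain groups whose semisimple part has infinite center. The formula for $\alpha_t$ and the limit computation follow those two papers. In place of $R$-groups we shall use a short argument involving the tensor product with the adjoint representation.

The main part of the paper is the converse, proved in Sections~\ref{sec-limits} and~\ref{sec-characterization}. Here $G$ is not assumed to be linear, unimodular or of type I, and the isomorphism in (iv) is not assumed to be compatible with $K$, or with anything else. Some special cases are as follows.

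\begin{corollary*}
The deformation field of a connected complex Lie group is a mapping cone field if and only if the Lie algebra is reductive. That of a connected semisimple Lie group is a mapping cone field if and only if the center is finite. That of a simply connected solvable Lie group is a mapping cone field if and only if the group is abelian.
\end{corollary*}

To describe the method, suppose that the field is a mapping cone. Each irreducible tempered representation of $G$ can then be carried to $t=0$ along a \emph{norm}-continuous path. This leads to three obstructions.

The first is a form of the virial theorem of quantum mechanics. It forces the $K$-invariant functions on $(\lie g/\lie k)^*$ to Poisson-commute, and it excludes, for instance, the Heisenberg group $H_3$ and $SL(2,\R)\ltimes\R^2$. The algebraic use that we make of Poisson commutativity is modeled on the structure theory of Gelfand pairs \cite{BJR90,Vin01}.

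The other two obstructions exclude groups for which $(G,K)$ is in fact a Gelfand pair. The second is that an integer quantum number cannot change along a continuous path; it applies to $\T\ltimes H_3$ and to the universal cover of $SU(2,1)$. The third is that a homeomorphism of the tempered dual preserves the lengths of chains of non-separated points; it applies to the universal cover of $U(2)\ltimes\C^2$.

Our converse concerns the continuous field. We make no claim about embeddings of $C^*_r(G_0)$ into $C^*_r(G)$ that do not arise from a mapping cone structure.

\section{The Deformation Field}
\label{sec-field}

Throughout, $G$ is a Lie group with finitely many components and $K$ is a maximal compact subgroup. Their identity components are $G^\circ$ and $K^\circ=K\cap G^\circ$. For the standard properties of $K$ see \cite[Ch.\,XV]{Hoc65}. Group representations are unitary unless the context indicates otherwise, and \emph{tempered} means weakly contained in the regular representation.

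\subsection{Sections and mapping cones}

Let $\D$ be the convolution algebra of smooth, compactly supported functions on the part over $[0,1]$ of the deformation to the normal cone of $K\subseteq G$; see \cite[Sec.\,2]{HR20}. If $\lie p$ is a $K$-invariant complement to $\lie k$, then
\[
(k,X,t)\longmapsto(k\exp(tX),t)\qquad(k\in K,\ X\in\lie p)
\]
gives coordinates near $t=0$. The Haar measure on $G_t$ is $|t|^{-\dim(G/K)}dg$. For $t\ne0$ we shall always identify $C^*_r(G_t)$ with $C^*_r(G)$ by the canonical isomorphism that absorbs this factor.

For $f\in\D$ the norm $\|f_t\|$ is continuous in $t$ \cite[Lemma 6.13]{Hig08}, and the completion $\A$ of $\D$ in the supremum norm is the algebra of continuous sections of the deformation field over $[0,1]$. Elements of $K$, and the sections $\exp(tX)$ for $X\in\lie g$, are multipliers of $\A$.

The \emph{mapping cone field} of an embedding $\alpha\colon A_0\to A$ has fiber $A_0$ at $0$ and fiber $A$ elsewhere. A section is continuous if it becomes a continuous $A$-valued function once $\alpha$ is applied to its value at $0$. So condition (iv) of the main theorem amounts to the following:
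\begin{equation}\label{eq-MC}
\parbox{0.8\textwidth}{There are automorphisms $\alpha_t$ of $C^*_r(G)$, for $0<t\le1$, with $\alpha_1=\mathrm{id}$, such that for each $f\in\A$ the function $t\mapsto\alpha_t(f_t)$ is continuous and has a limit at $t=0$.}
\end{equation}
Indeed the limit has norm $\|f_0\|$, so it has the form $\alpha(f_0)$ for an embedding $\alpha$, and the $\alpha_t$ identify the field with the mapping cone of $\alpha$ \cite[10.2.4]{Dix77}. In particular (ii) implies (iv), as does (iii).

\subsection{Invariant differential operators}

The elements $Y\in\lie k$ and $tX$, for $X\in\lie g$, are smooth sections of the bundle of Lie algebras of $\{G_t\}$. Together with $t$ they generate an algebra $\U$ of invariant differential operators, which acts on $\D$ on the left and on the right.

Identify $(\lie g/\lie k)^*$ with $\lie k^\perp\subseteq\lie g^*$. For a real polynomial $a$ on $\lie g^*$, let $\Op(a)\in\U$ be obtained by substituting $-itX$ for each $X\in\lie g$ and symmetrizing. This operator is symmetric, and at $t=0$ it is the Fourier multiplier $a|_{\lie k^\perp}$. In terms of the Poisson bracket $\{a,b\}(\xi)=\xi([da_\xi,db_\xi])$,
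\begin{equation}\label{eq-commutator}
[\Op(a),\Op(b)]\in-it\Op(\{a,b\})+t^2\U .
\end{equation}

Let $\D^\natural\subseteq\D$ consist of the $K^\circ$-bi-invariant functions supported on the identity components, and let $\A^\natural$ be its closure in $\A$. Fourier transform at $t=0$ is a surjection
\[
\A^\natural\longrightarrow C_0(\lie k^\perp/K^\circ),\qquad f\longmapsto\widehat f_0 .
\]

Given a $K^\circ$-invariant inner product on $\lie g$ and a subspace $\lie h$, write $\Delta_{\lie h}=-\sum X_i^2$, the sum being over an orthonormal basis of $\lie h$. The operator
\[
\Delta=\Delta_{\lie k}+t^2\Delta_{\lie g}\in\U
\]
is elliptic on every fiber, including $G_0$. In the pseudodifferential calculus on a Lie groupoid \cite{NWX99,Vas06}, elliptic operators have parametrices and operators of negative order belong to the groupoid $C^*$-algebra. Consequently
\begin{equation}\label{eq-resolvent}
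R=(1+\Delta)^{-1}\in\A,\quad\text{and}\quad uR^m\in\A\ \text{ if $u\in\U$ has order less than $2m$.}
\end{equation}

\section{Scaling Automorphisms and the Limit Formula}
\label{sec-scaling}

In this section $G$ is of Mackey type, and we shall prove:

\subsection{Statement of the result}

\begin{theorem}\label{thm-sufficiency}
Groups of Mackey type satisfy conditions \textup{(ii)} and \textup{(iii)} of the main theorem.
\end{theorem}

We begin with the global structure of $G$. The nilradical of $\lie g$ is the direct sum of $\lie v$ and a central subalgebra contained in $\lie k$. Replacing $\lie v$ by another complement, we may assume that it is $K$-invariant. Let $\lie g_1=\lie k_1\oplus\lie p_1$ be the Cartan decomposition and put $\lie p=\lie p_1\oplus\lie v$. We use the Killing form on $\lie g_1$ and a $K$-invariant inner product on $\lie v$.

The simply connected group $\widetilde G_1\times V$ with Lie algebra $\lie g_1\oplus\lie v$ acts transitively on $G/K$. Since $G/K$ is simply connected, the isotropy group is the connected subgroup $\widetilde K_1$ with Lie algebra $\lie k_1$. So $(k,X)\mapsto k\exp X$ is a diffeomorphism from $K\times\lie p$ to $G$. Moreover $G$ is the quotient of $K\ltimes(\widetilde G_1\times V)$ by a subgroup of $K\ltimes\widetilde K_1$, and therefore
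\[
\theta(k\exp X)=k\exp(-X)
\]
is an automorphism of $G$. Let $K'\subseteq K$ be the closure of the image of $\widetilde K_1$. Then $G'=K'\exp(\lie p)$ is the closure of the image of $\widetilde G_1\times V$. It is normal and cocompact in $G$, and it is the product of $V$ and a connected reductive Lie group with compact center.

\subsection{The principal series}

Let $P=M_PA_PN_P$ run over the finitely many standard cuspidal parabolic subgroups of $G'$, so that $\lie v\subseteq\lie a_P\subseteq\lie p$. Let $\delta$ run over the discrete series of $M_P$, and let $\lie a^*_{P,+}$ be the closed cone of those $\nu\in\lie a_P^*$ that have nonnegative inner product with all the roots in $\lie n_P$. We need the following facts from Harish-Chandra's theory. For connected reductive Lie groups in the present generality see \cite[Secs.\,3--5]{Wol74} and \cite{HW86}.
\begin{enumerate}[\rm (a)]
\item Each $\delta$ is admissible and has real infinitesimal character. These infinitesimal characters form a closed discrete set, and each belongs to finitely many $\delta$.
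\item The representations $\Ind_P^{G'}\delta\otimes e^{i\nu}$, for $\nu\in\lie a^*_{P,+}$, are tempered, and together they are faithful on $C^*_r(G')$.
\end{enumerate}
Item (b) is the Plancherel theorem, combined with the fact that the class of the induced representation does not depend on $N_P$. If $\delta$ contains a given $(K\cap M_P)$-type, then its Casimir eigenvalue is at most that of the type. So by (a), each type occurs in only finitely many $\delta$.

For a triple $x=(P,\delta,\nu)$ with $\nu\in\lie a^*_{P,+}$, and for $r>0$, we write
\[
\pi_x=\Ind_P^G\,\delta\otimes e^{i\nu}\quad\text{and}\quad rx=(P,\delta,r\nu).
\]
We realize $\pi_x$ on $H_{P,\delta}=\Ind_{K\cap M_P}^KH_\delta$, which is independent of $\nu$. Define $H\colon G\to\lie a_P$ by $g\in KM_P\exp(H(g))N_P$. Then
\begin{equation}\label{eq-compact-picture}
(\pi_x(g)\phi)(k)=e^{-i\nu(H(g^{-1}k))}\,(\pi_{P,\delta,0}(g)\phi)(k).
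\end{equation}
Extend $\nu$ by zero on the orthogonal complement of $\lie a_P$ in $\lie p$. For $X\in\lie p$, let $m_x(X)$ be the operator of multiplication by $k\mapsto\nu(\Ad(k)^{-1}X)$. Differentiating \eqref{eq-compact-picture} gives
\begin{equation}\label{eq-affine}
\pi_{rx}(X)=\pi_x(X)+i(r-1)\,m_x(X)\qquad(X\in\lie p).
\end{equation}

The next lemma is a version of the classical reduction to real infinitesimal character; compare \cite[Thm.\,2.4.2]{BHY24}.

\begin{lemma}\label{lem-intertwiners}
A bounded operator $S$ that intertwines $\pi_x$ with $\pi_y$ also intertwines $\pi_{rx}$ with $\pi_{ry}$, for every $r>0$.
\end{lemma}

\begin{proof}
The action of $K$ is independent of $r$, and $G=K\exp(\lie p)$. So by \eqref{eq-affine} it is enough to show that $S\,m_x(X)=m_y(X)\,S$ for $X\in\lie p$. If $X\in\lie v$, then $\pi_x(X)=i\,m_x(X)$ and there is nothing to prove.

Let $F=\lie g_1\otimes\C$, with the adjoint action of $G$ and its usual $K$-invariant inner product. Let $h_x\in\lie a_P\cap\lie g_1$ be dual to $\nu|_{\lie a_P\cap\lie g_1}$. For $j\in\R$ let $F_x^j$ be the sum of the eigenspaces of $\ad h_x$ with eigenvalue at least $j$. It is $P$-invariant because $\nu\in\lie a^*_{P,+}$. Since $F\otimes\pi_x\cong\Ind_P^G(F\otimes\delta\otimes e^{i\nu})$, the $K$-finite functions $\phi\in F\otimes H_{P,\delta}$ with
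\[
\phi(k)\in\Ad(k)F_x^j\otimes H_\delta\qquad(k\in K)
\]
form a $(\lie g,K)$-submodule $\mathcal F_x^j$.

Refine the filtration of $F$ so that on each subquotient $F'$ the group $N_P$ acts trivially and $\lie a_P$ acts by a single weight $\mu$. The Casimir element $\Omega$ of $\lie g_1$ acts on $\Ind_P^G(F'\otimes\delta\otimes e^{i\nu})$ as the sum of three terms: a real constant, the scalar $\langle\mu+i\nu,\mu+i\nu\rangle$ (computed on $\lie a_P\cap\lie g_1$), and the Casimir element of $\lie m_P\cap\lie g_1$ acting on $F'\otimes\delta$. By Kostant's theorem \cite{Kos75}, the generalized infinitesimal characters of $F'\otimes\delta$ are translates of that of $\delta$ by weights of $F'$. So the third term satisfies a polynomial with real roots, and the generalized eigenvalues of $\Omega$ have imaginary part $2\mu(h_x)$.

It follows that $\mathcal F_x^j$ is the sum of those generalized eigenspaces of $\Omega$ whose eigenvalue has imaginary part at least $2j$. Hence $1\otimes S$ maps $\mathcal F_x^j$ into $\mathcal F_y^j$, and $1\otimes S^*$ maps $\mathcal F_y^j$ into $\mathcal F_x^j$. So $1\otimes S$ intertwines the orthogonal projections onto the closures of these spaces. These are the spectral projections of the self-adjoint operators of multiplication by $\ad(\Ad(k)h_x)$ and $\ad(\Ad(k)h_y)$, which are therefore also intertwined. Multiplying by $\ad X$, for $X\in\lie p_1$, and taking the trace over $F$, we obtain $S\,m_x(X)=m_y(X)\,S$.
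\end{proof}

\subsection{Limit formula}

Form the $c_0$-direct sum
\[
\E=\bigoplus_{P,\delta}C_0\bigl(\lie a^*_{P,+},\mathfrak K(H_{P,\delta})\bigr).
\]

\begin{lemma}\label{lem-limit}
For $f\in\A$ and $0<t\le1$, the function $x\mapsto\pi_{t^{-1}x}(f_t)$ belongs to $\E$. It converges in $\E$ as $t\to0$.
\end{lemma}

\begin{proof}
Because the $\pi_x$ are tempered, it suffices to treat a dense set of $f$, and we take $f\in\D$ to be left and right $K$-finite. Then only finitely many pairs $(P,\delta)$ contribute. For each of them, the operators in question are supported on a finite-dimensional subspace of $H_{P,\delta}$ that is independent of $t$ and $\nu$.

The function $t^{-1}H(\exp(-tX)k)$ extends smoothly to $t=0$. So by \eqref{eq-compact-picture} the unitary $\pi_{t^{-1}x}(\exp tX)$ extends to a strongly continuous function of $(t,\nu,X)\in[0,1]\times\lie a^*_{P,+}\times\lie p$, with value $\exp(i\,m_x(X))$ at $t=0$. Integrating against $f$ in the coordinates $(k,X,t)$, we find that $\pi_{t^{-1}x}(f_t)$ extends to a norm-continuous function on $[0,1]\times\lie a^*_{P,+}$.

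The element $w=t^2(\Delta_{\lie v}-\Omega)$ of $\U$ acts in $\pi_{t^{-1}x}$ as a scalar $|\nu|^2+t^2\kappa$, where $\kappa$ depends only on $(P,\delta)$. Thus
\[
\bigl|\,|\nu|^2+t^2\kappa\,\bigr|\cdot\|\pi_{t^{-1}x}(f_t)\|\le\|wf\|_{\A}.
\]
So our function vanishes at infinity, uniformly in $t$, and the lemma follows.
\end{proof}

The case $t=1$, together with (b), embeds $C^*_r(G)$ into $\E$. The image is found by a Stone--Weierstrass argument, as in \cite{CCH16}.

\begin{lemma}\label{lem-structure}
The image of $C^*_r(G)$ is the algebra $\E'$ of all $\varphi\in\E$ such that $S\varphi(x)=\varphi(y)S$ whenever $S$ intertwines $\pi_x$ with $\pi_y$.
\end{lemma}

\begin{proof}
The $C^*$-algebra $\E'$ is liminal and contains $C^*_r(G)$. Each of its irreducible representations is a subrepresentation of some evaluation $\varphi\mapsto\varphi(x)$. By definition, two evaluations have the same intertwiners for $\E'$ as for $C^*_r(G)$. So irreducible representations of $\E'$ remain irreducible on $C^*_r(G)$, and inequivalent ones remain inequivalent. A $C^*$-subalgebra of a liminal $C^*$-algebra with these two properties is the whole algebra \cite[Sec.\,11.1]{Dix77}.
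\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sufficiency}]
The formula $\alpha_t(\varphi)(x)=\varphi(t^{-1}x)$ defines a pointwise norm-continuous one-parameter group of automorphisms of $\E$. By Lemmas~\ref{lem-intertwiners} and~\ref{lem-structure} it preserves $C^*_r(G)$, and by Lemma~\ref{lem-limit} the limit of $\alpha_t(f_t)$ exists. This proves (ii).

For $t<0$ put $\alpha_t=\alpha_{-t}\circ\theta$. In coordinates, the map $(g,t)\mapsto(\theta(g),-t)$ is $(k,X,t)\mapsto(k,X,-t)$. So if $\{f_t\}$ is a continuous section, then $\{\theta(f_{-t})\}_{t\ne0}$ extends to a continuous section with value $f_0$ at $0$. The limits of $\alpha_t(f_t)$ from the two sides therefore agree, which proves (iii).
\end{proof}

\section{Limits of Irreducible Representations}
\label{sec-limits}

For the rest of the paper $G$ is any almost connected Lie group that satisfies \eqref{eq-MC}.

\subsection{Transport of representations}

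Let $0<s\le1$ and let $\pi$ be an irreducible tempered representation of $G$. The \emph{transport of $\pi$ from $s$} is the family
\[
\pi_t=\pi\circ\alpha_s^{-1}\circ\alpha_t\quad(0<t\le s),\qquad\pi_0=\pi\circ\alpha_s^{-1}\circ\alpha .
\]
For $t>0$ the map $\pi\mapsto\pi_t$ is a homeomorphism of the tempered dual. The representation $\pi_0$ of $C^*_r(G_0)$ may be degenerate; we regard it as a representation of $G_0$ on its essential subspace. For each $f\in\A$ the function $t\mapsto\pi_t(f_t)$ is norm-continuous on $[0,s]$, and
\begin{equation}\label{eq-transport}
\|\pi_t(f_t)-\pi(f_s)\|\le\varepsilon_f(s)\qquad(0\le t\le s),
\end{equation}
where $\varepsilon_f(s)$ is independent of $\pi$ and tends to $0$ with $s$.

\begin{lemma}\label{lem-paths}
Suppose that $\pi$ takes values in the compact operators. Let $u_1,\dots,u_n\in\U$ be symmetric elements that commute with one another and with $\Delta$. Then the $\pi_0(u_i)$ are simultaneously diagonalizable. Each of their joint eigenvalues is the initial point of a continuous path of joint eigenvalues of the $\pi_t(u_i)$, on smooth vectors, defined for all small $t\ge0$.
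\end{lemma}

\begin{proof}
By \eqref{eq-resolvent} the operators $\pi_t(R)$ are compact and norm-continuous in $t$. Their eigenspaces for nonzero eigenvalues are finite-dimensional, consist of smooth vectors, and are preserved by the $u_i$. This gives the first assertion.

Fix a nonzero eigenvalue of $\pi_0(R)$. For small $t$, the spectral projection $\Pi_t$ of $\pi_t(R)$ for a small interval around it is norm-continuous and of constant finite rank. The operators
\[
\pi_t(u_i)\Pi_t=\pi_t(u_iR^m)\cdot\pi_t(R)^{-m}\Pi_t
\]
are norm-continuous, too. So we have a continuous path of commuting $n$-tuples of Hermitian matrices. Its joint spectrum is a continuous path in a symmetric power of $\R^n$, and paths in the quotient by a finite group can be lifted \cite[II.6.2]{Bre72}.
\end{proof}

\subsection{Accessible points}

Restricting $\pi_0$ gives a representation of $C_0(\lie k^\perp/K^\circ)$. We call $\xi\in\lie k^\perp$ an \emph{eigenpoint} of $\pi_0$ if its orbit is an isolated point of the support of this representation, and has finite multiplicity.

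\begin{definition}\label{def-accessible}
An \emph{inducing datum} for $\xi\in\lie k^\perp$ is a closed solvable subgroup $B\subseteq G^\circ$ and a continuous homomorphism $\chi\colon B\to\R$, such that $d\chi=\xi|_{\lie b}$ and $B\cap K$ fixes $\xi$. It determines tempered representations
\[
\sigma_t=\Ind_B^G\,e^{i\chi/t}\qquad(0<t\le1).
\]
We call $\xi$ \emph{accessible} if there are an inducing datum and an element $h\in\A^\natural$ with $\widehat h_0(\xi)\ne0$, such that $\pi(h_t)$ is compact whenever $\pi$ is irreducible and weakly contained in $\sigma_t$.
\end{definition}

\begin{lemma}\label{lem-eigenpoint}
Let $\xi$ be accessible and let $O$ be a $K^\circ$-invariant neighborhood of $\xi$ in $\lie k^\perp$. There exist $s$ and an irreducible $\pi$, weakly contained in $\sigma_s$, such that the transport $\pi_0$ of $\pi$ from $s$ has an eigenpoint in $O$.
\end{lemma}

\begin{proof}
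We first show that
\begin{equation}\label{eq-lower-bound}
\liminf_{t\to0}\|\sigma_t(f_t)\|\ge|\widehat f_0(\xi)|\qquad(f\in\A^\natural).
\end{equation}
It is enough to treat $f\in\D^\natural$. The group $K^\circ\times B$ acts properly on $G$. Let $y$ range over a small ball in a $(B\cap K)$-invariant complement to $\lie k+\lie b$. Since $\chi$ vanishes on $B\cap K$, the slice theorem shows that
\[
\Phi(k\exp(y)b)=\xi(y)+\chi(b)
\]
is a well-defined smooth function near $K^\circ B$. Define $\xi_g\in\lie k^\perp$ by $\xi_g(X)=\frac{d}{dr}\big|_{0}\Phi(\exp(rX)g)$. Then $\xi_e=\xi$ and $\xi_{kgb}=k\cdot\xi_g$.

Let $\phi$ be a continuous, $K^\circ$-fixed unit vector in $\Ind_B^G1$, supported in a small neighborhood of the compact set $K^\circ B/B$. Then $\phi_t=e^{-i\Phi/t}\phi$ is a $K^\circ$-fixed unit vector for $\sigma_t$, and
\[
\langle\phi_t,\sigma_t(\exp tX)\phi_t\rangle\longrightarrow\int_{G/B}e^{i\xi_g(X)}|\phi(g)|^2\qquad(t\to0).
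\]
So $\langle\phi_t,\sigma_t(f_t)\phi_t\rangle$ converges to $\int\widehat f_0(\xi_g)|\phi(g)|^2$. Shrinking the support of $\phi$ gives \eqref{eq-lower-bound}.

Now choose $f\in\A^\natural h$ with $\widehat f_0$ supported in $O$ and $\widehat f_0(\xi)=1$. Choose $s$ so that $\varepsilon_f(s)<1/4$ and $\|\sigma_s(f_s)\|>3/4$. Some irreducible $\pi$ weakly contained in $\sigma_s$ has $\|\pi(f_s)\|>3/4$, and $\pi(f_s)$ is compact. By \eqref{eq-transport}, the norm of $\pi_0(f_0)$ exceeds $1/2$, while its essential norm is less than $1/4$. So $O$ meets the support of our representation of $C_0(\lie k^\perp/K^\circ)$ at a point outside its essential support. Such a point is an eigenpoint.
\end{proof}

\subsection{Vanishing of Poisson brackets}

\begin{theorem}\label{thm-virial}
If $\xi$ is accessible, then $\{a,b\}(\xi)=0$ for all $K^\circ$-invariant real polynomials $a$ and $b$ on $\lie g^*$.
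\end{theorem}

\begin{proof}
By Lemma~\ref{lem-eigenpoint} and continuity, it suffices to prove the conclusion for an eigenpoint $\xi$ of some $\pi_0$. Choose a self-adjoint $f\in\D^\natural$ with $|\widehat f_0(\xi)-1|<1/8$, and with $|\widehat f_0|<1/8$ on the rest of the support. For small $t$, the spectrum of $\pi_t(f_t)$ lies in $(-\frac14,\frac14)\cup(\frac34,\frac54)$. The spectral projection $\Pi_t$ for the second interval is norm-continuous and has constant finite rank $n\ge1$. For all $w\in\U$, the operator
\[
\pi_t(w)\Pi_t=\pi_t((wf)_t)\cdot\pi_t(f_t)^{-1}\Pi_t
\]
is norm-continuous in $t$.

Let $u=\Op(a)$ and $u'=\Op(b)$. The function $fu-uf\in\D$ vanishes at $t=0$, so it belongs to $t\D$. If $v$ is a unit vector in the range of $\Pi_t$ with $\pi_t(f_t)v=\lambda v$, then
\[
(\pi_t(f_t)-\lambda)\,\pi_t(u)v=\pi_t((fu-uf)_t)\,v=O(t).
\]
The gap in the spectrum now gives $\|(1-\Pi_t)\pi_t(u)\Pi_t\|=O(t)$, and the same holds for $u'$. As the commutator of the compressions of $u$ and $u'$ to the range of $\Pi_t$ has trace zero, and as $u$ and $u'$ are symmetric, we get
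\[
\Tr\bigl(\Pi_t\,\pi_t([u,u'])\,\Pi_t\bigr)=O(t^2).
\]
But by \eqref{eq-commutator} this trace is $-it\,n\,\{a,b\}(\xi)+o(t)$.
\end{proof}

Here is a bracket that we shall use twice. Fix a $K$-invariant inner product on $\lie g$. Let $\lie n_1\subseteq\lie n_2$ be ideals of $\lie g$ with $V=\lie n_2/\lie n_1$ abelian, and identify $V$ with the orthogonal complement of $\lie n_1$ in $\lie n_2$. For $\eta\in V^*$, with dual vector $v\in V$, define $\zeta_\eta\in\lie g^*$ by
\begin{equation}\label{eq-zeta}
\zeta_\eta(X)=\eta([v,X])=\tfrac12\tfrac{d}{dr}\big|_0\,|\exp(rX)\cdot\eta|^2 .
\end{equation}
It vanishes on $\lie k$, and on the isotropy algebra of $\eta$, which contains $\lie n_2$. Put $a(\xi)=\bigl|\xi|_V\bigr|^2$ and $b(\xi)=|\xi|^2$. If $\xi|_{\lie n_2}=\eta$, then
\begin{equation}\label{eq-bracket}
\{a,b\}(\xi+r\zeta_\eta)=4\langle\xi,\zeta_\eta\rangle+4r|\zeta_\eta|^2\qquad(r\in\R).
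\end{equation}

\section{Characterization of the Groups of Mackey Type}
\label{sec-characterization}

\subsection{Statement of the result}

\begin{theorem}\label{thm-necessity}
An almost connected Lie group that satisfies \eqref{eq-MC} is of Mackey type.
\end{theorem}

Let $\lie r$ be the radical of $\lie g$, and let $N$ be the nilradical of $G$, that is, its largest connected nilpotent normal subgroup. Then $N$ is closed, $[\lie g,\lie r]\subseteq\lie n$, and $\lie g/\lie n$ is reductive. \emph{Until Section~\ref{subsec-completion} we assume that $N$ is simply connected}, except where otherwise indicated. In particular $K\cap N$ is trivial.

\subsection{The action on the nilradical}

Call a finite-dimensional real $G^\circ$-module \emph{bounded} if the image of $G^\circ$ in its general linear group is relatively compact.

\begin{lemma}\label{lem-bounded}
Every composition factor of the $G^\circ$-module $\lie n$ is bounded.
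\end{lemma}

\begin{proof}
Suppose not. The quotients in the lower central series are quotients of tensor powers of $\lie n/[\lie n,\lie n]$, so the latter has an unbounded composition factor. Recall that a reductive Lie algebra has zero cohomology with coefficients in a finite-dimensional semisimple module without invariants \cite{HS53}. In particular, inequivalent irreducible $\lie g/\lie n$-modules have no nontrivial extensions, so every composition factor of $\lie n/[\lie n,\lie n]$ occurs as a quotient. Let $V=\lie n/\lie n_1$ be the largest semisimple quotient of $\lie n/[\lie n,\lie n]$ with only unbounded irreducible summands. It is a nonzero $G$-module.

The same vanishing theorem shows that $V$ has complementary subalgebras in $\lie g/\lie n_1$, and that $V$ permutes them simply transitively. Taking the normalizer of one of them, we get
\[
G^\circ/N_1=L\ltimes V,
\]
with $L$ connected and reductive.

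Let $P\subseteq L$ be the inverse image of the solvable factor in an Iwasawa decomposition of $\Ad(L)$. It is closed, solvable and cocompact. It is the product of its identity component and the center of $[L,L]$, and the latter has finite image in $GL(V)$. By Lie's theorem, $P$ has an eigenvector $w\in V^*\otimes\C$, with character $\psi\colon P\to\C^\times$. We take $w$ to be real if $\psi$ is real. The group $\psi(P)$ is closed, because all analytic subgroups of $\C^\times$ are closed.

Put $\eta=\operatorname{Re}w$, and let $B\subseteq G^\circ$ be the inverse image of $\ker(\psi)\ltimes V$. The orbit map $P/\ker(\psi)\to V^*\setminus\{0\}$ of $\eta$ is proper. Since $P$ is cocompact, the function
\[
q\colon G/B\longrightarrow(0,\infty),\qquad q(gB)=|g\cdot\eta|^2,
\]
is proper too. The orbit $G^\circ\cdot\eta$ is unbounded, by the definition of $V$. So after replacing $P$, $B$ and $\eta$ by conjugates, we may assume that the functional $\zeta_\eta$ in \eqref{eq-zeta} is nonzero.

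Define $\chi\colon B\to\R$ to be $\eta$ on $V$ and zero on $\ker(\psi)$. As $d\chi$ vanishes on $\lie b\cap\lie k$, it has an extension $\xi\in\lie k^\perp$, which we can average over $B\cap K$. Then $(B,\chi)$ is an inducing datum for every $\xi+r\zeta_\eta$. By \eqref{eq-bracket} we may arrange that $\{a,b\}(\xi)\ne0$.

It remains to show that $\xi$ is accessible, in contradiction to Theorem~\ref{thm-virial}. Choose $f\in\D^\natural$ with $\widehat f_0(\xi)\ne0$, and put $h=\Op(a)f$. The element $\Op(a)$ acts in $\sigma_t$ as multiplication by $q$. So $\sigma_t(h_t)=q\,\sigma_t(f_t)$, and $q^2\sigma_t(f_t)$ is bounded. Therefore $\sigma_t(h_t)$ is a norm limit of operators $\varphi(q)\sigma_t(f_t)$ with $\varphi\in C_c^\infty(0,\infty)$. These have smooth, compactly supported kernels on $G/B\times G/B$. So $\sigma_t(h_t)$ is compact, and hence so is its image in every irreducible representation of $\sigma_t(C^*_r(G))$.
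\end{proof}

By the lemma, the noncompact simple ideals of a Levi subalgebra centralize $\lie r$. Their sum $\lie g_1$ is therefore an ideal, and
\[
\lie g=\lie g_1\oplus\lie g_2 ,
\]
where $\lie g_2$ is its centralizer. Let $G_1$ and $G_2$ be the analytic subgroups. The group $G_2$ is closed, normal and amenable, and $K_2=K\cap G_2$ is a maximal compact subgroup of it. The connected group $G_2/N$ has a compact Lie algebra, so that
\[
G_2/N\cong K_2\times E
\]
for a vector group $E$.

Let $\lie c$ be a Cartan subalgebra of the fixed algebra $\lie r^{K^\circ}$, and let $C$ be the corresponding simply connected nilpotent group. Since $\lie r^{K^\circ}$ maps onto the abelian algebra $\lie r/\lie n$, we have $\lie r=\lie c+\lie n$, and the natural homomorphism $C\to E$ is surjective. For $c\in C$, let
\[
\Ad(c)=c_{\mathrm s}c_{\mathrm u}
\]
be the Jordan decomposition in $\operatorname{Aut}(\lie g)$. Because $C$ is connected and nilpotent, $c\mapsto c_{\mathrm s}$ and $c\mapsto c_{\mathrm u}$ are homomorphisms with commuting images. Both commute with $K^\circ$, fix $\lie k+\lie g_1$ pointwise, and act trivially on $\lie g/\lie n$. By Lemma~\ref{lem-bounded}, the closure of $\{c_{\mathrm s}:c\in C\}$ is a torus $T$. We set
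\[
U=T\cdot\Ad(K_2),\qquad d(\ell)=\dim(U\cdot\ell)-\dim(K_2\cdot\ell)\quad(\ell\in\lie n^*).
\]

\subsection{Liminal representations}

At this stage $G$ need not be of type I, and we have to locate enough accessible points. Call a representation \emph{liminal} if the image of the group $C^*$-algebra is liminal. This means that every irreducible representation weakly contained in it takes values in the compact operators. We shall use two permanence properties.

First, \emph{induction from a closed cocompact subgroup $Q\subseteq H$ preserves liminality}. Indeed the image of $C^*(H)$ under $\Ind_Q^H\sigma$ is contained in the image of $C(H/Q)\rtimes H$, which by the imprimitivity theorem is Morita equivalent to $\sigma(C^*(Q))$.

Second, \emph{induction from $G_2$ to $G$ preserves liminality}. Indeed an irreducible representation weakly contained in $\Ind_{G_2}^{G^\circ}\sigma$ pulls back to a tensor product of irreducible representations of $G_1$ and $G_2$, the second being weakly contained in $\sigma$. Connected semisimple Lie groups are liminal \cite{HC54}, so the tensor product takes values in the compact operators. The first property then takes us from $G^\circ$ to $G$.

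For $\ell\in\lie n^*$ let $\tau_\ell$ be the Kirillov representation of $N$. The map $\ell\mapsto\tau_\ell$ induces a homeomorphism $\lie n^*/N\cong\widehat N$, and $N$ is liminal \cite{Bro73,CG90}.

\begin{lemma}\label{lem-liminal}
If $d(\ell)\le1$, then $\Ind_N^G\tau_\ell$ is liminal. Consequently every $\xi\in\lie k^\perp$ with $\xi|_{\lie n}\in G^\circ\cdot\ell$ is accessible, through a datum for which all the $\sigma_t$ are liminal.
\end{lemma}

\begin{proof}
The kernel of $C\to E$ is connected. An element of its Lie algebra has the form $Y+Y'$ with $Y\in\lie k_2$ and $Y'\in\lie n$. Both terms are $K^\circ$-fixed, so they commute, and $\ad Y+\ad Y'$ is a Jordan decomposition. So on this kernel we have $c_{\mathrm s}\in\Ad(K_2)$ and $c_{\mathrm u}\in\Ad(N)$.

The torus $T$ acts transitively on $(U\cdot\ell)/K_2$, which is a point or a circle. Hence $\{c:c_{\mathrm s}\ell\in K_2\ell\}$ is the inverse image in $C$ of the kernel $E'$ of a continuous homomorphism $E\to\T$. Let $Q\subseteq G_2$ be the inverse image of $E'$. It is closed and cocompact, so it suffices to show that $\Ind_N^Q\tau_\ell$ is liminal.

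Form the group $H=K_2\ltimes(C\ltimes N)$, with $c\in C$ acting through $c_{\mathrm u}$. It is a real algebraic group, acting algebraically on $\lie n^*$, and its cocompact normal subgroup $C\ltimes N$ acts unipotently. So the orbit $H\ell$ is closed \cite[Sec.\,3.1]{CG90}. The isotropy group $H_\ell$ has finitely many components, so its image in $E$ is a vector subspace $E''$. We obtain a continuous map
\[
H\ell\longrightarrow E/E''
\]
whose fibers are the $K_2N$-orbits. If $c\in C$ lies over $E'$, then $c\cdot\ell\in K_2\,c_{\mathrm u}\ell$. It follows that $Q\cdot\ell$ is the inverse image of $(E'+E'')/E''$. Now $E'+E''$ is either $E'$ or $E$, so $Q\cdot\ell$ is closed. It also follows that the stabilizer $Q_1$ of $\tau_\ell$ in $Q$ has image $E'\cap E''$ in $E$. This image is isomorphic to $\R^m$ or $\R^m\times\Z$ for some $m$.

By Mackey's normal subgroup analysis, in the form given in \cite[Thms.\,17 and 18]{Gre78}, the quotient of $C^*(Q)$ that corresponds to the closed orbit $Q\cdot\tau_\ell$ is Morita equivalent to a twisted group $C^*$-algebra of $Q_1/N$. We need to see that this algebra is liminal.

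The group $Q_1/N$ is closed in $K_2\times E$. In its Lie algebra, an invariant complement to the intersection with $\lie k_2$ is fixed by all of $Q_1/N$. Exponentiating this complement, and if necessary adjoining a lift of a generator of $\Z$, we obtain a closed cocompact subgroup isomorphic to $E'\cap E''$. By the first permanence property, applied to central extensions by $\T$, we are reduced to twisted group algebras of $\R^m$ and $\R^m\times\Z$. Split off a maximal subspace of $\R^m$ on which the commutator bicharacter is nondegenerate. This contributes an algebra of compact operators as a tensor factor. The other factor is $C_0(\R^k)$, or the crossed product of $C_0(\R^k)$ by a single translation. Both are liminal.

For the last assertion, let $\lie b\subseteq\lie n$ be a polarization of $\xi|_{\lie n}$, and put $\chi(\exp X)=\xi(X)$. Then $B\cap K$ is trivial, $\sigma_t\cong\Ind_N^G\tau_{\ell/t}$, and $d(\ell/t)=d(\ell)$.
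\end{proof}

\subsection{The semisimple part}

Choose a $K$-invariant Cartan decomposition $\lie g_1=\lie k_1\oplus\lie p_1$, so that $\lie k\subseteq\lie k_1\oplus\lie g_2$. The analytic subgroup with Lie algebra $[\lie k_1,\lie k_1]$ is compact and normalized by $K$, so it lies in $K$.

\begin{lemma}\label{lem-center}
$\lie k=\lie k_1\oplus\lie k_2$.
\end{lemma}

\begin{proof}
We must show that $\lie k_1\subseteq\lie k$. If not, then some simple ideal $\lie s=\lie h\oplus\lie q$ of $\lie g_1$, with $\lie h=\lie s\cap\lie k_1$ and $\lie q=\lie s\cap\lie p_1$, is of Hermitian type, and the center $\R Z$ of $\lie h$ is not contained in $\lie k$. Scale $Z$ so that $z=-iZ$ has eigenvalues $\pm1$ on $\lie q_\C=\lie q^+\oplus\lie q^-$. Scale the Killing form so that $\langle z,z\rangle=1$, and use it to identify weights with vectors. Give $\lie g$ a $K^\circ$-invariant inner product that restricts to the associated Cartan inner product on $\lie s$, and for which the complementary ideal is orthogonal to $\lie s$.

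For a small $\varepsilon>0$, depending only on $\lie s$, put
\[
O=\bigl\{\,\xi\in\lie k^\perp:\ \xi(Z)>0,\ \ 0<\bigl|\xi|_{\lie q}\bigr|^2<\varepsilon\,\xi(Z)^2\,\bigr\}.
\]
This set is open and $K^\circ$-invariant. It is nonempty, because $Z\notin\lie k$ and $\lie q$ is orthogonal to $\lie k+\R Z$. Averaging over $T$ produces a $T$-fixed point of $O$, to which Lemma~\ref{lem-liminal} applies. So by Lemma~\ref{lem-eigenpoint} there is a transported family $\pi_t$, with values in the compact operators, such that $\pi_0$ has an eigenpoint in $O$.

Apply Lemma~\ref{lem-paths} to $\Delta_{\lie k}$, $tz$, $t^2\Delta_{\lie q}$ and the elements $\Op(a)$, where $a$ runs over real homogeneous generators of $S(\lie s)^{\lie s}$. Start from the joint eigenvalue given by the eigenpoint. The eigenvalue of $\Delta_{\lie k}$ stays in a discrete set, so it remains $0$. Thus for small $t>0$ we obtain a nonzero, smooth, $K^\circ$-fixed vector $v$ for $\pi_t$, with an infinitesimal character for $\lie s$, and with
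\[
zv=\mu v,\qquad\Delta_{\lie q}v=\lambda v .
\]
The numbers $\mu$ and $\lambda$ and the infinitesimal character are continuous in $t$. Both $t\mu$ and $t^2\lambda$ have positive limits as $t\to0$, and $\lambda<\varepsilon\mu^2$.

The Casimir element $\Delta_{\lie h}-\Delta_{\lie q}$ acts on $U(\lie s)v$ as $\mu^2-\lambda$. The finite-dimensional $\lie h$-module $(\lie q^-)^jv$ has weights $(\mu-j)z+\gamma$ with $\gamma\perp z$ and $|\gamma|\le\kappa j$, and on it $\Delta_{\lie h}\le(\mu-j)^2+\kappa j^2$. Here $\kappa$ depends only on $\lie s$. Since $\Delta_{\lie q}\ge0$, this module can be nonzero only if
\[
\lambda-2j\mu+(\kappa+1)j^2\ge0 .
\]
If $4(\kappa+1)\varepsilon<1$ and $t$ is small, the inequality fails for $j=\lceil\varepsilon\mu\rceil\le2\varepsilon\mu$. So there is a largest $j=j(t)$ with $(\lie q^-)^jv\ne0$, and $j\le2\varepsilon\mu$. A lowest weight vector for $\lie h$ in this module is a lowest weight vector for $\lie s$. The infinitesimal character is therefore represented by
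\[
\Lambda=(\mu-j)z+\gamma-\rho ,
\]
where $\rho$ is the half-sum of a fixed positive system containing the roots of $\lie q^+$.

If $\varepsilon$ and $t$ are small, then $|\mu^{-1}\Lambda-z|$ is less than a third of the distance from $z$ to its other Weyl group conjugates. As $\mu$ and the Weyl group orbit of $\Lambda$ are continuous in $t$, it follows that $\langle\Lambda,z\rangle=\mu-j-\langle\rho,z\rangle$ is continuous. So the integer $j$ is constant, and $\gamma$ is bounded. But then
\[
\mu^2-\lambda=|\Lambda|^2-|\rho|^2=\mu^2+O(\mu),
\]
so that $t^2\lambda\to0$. This is a contradiction.
\end{proof}

\subsection{The radical}

\begin{lemma}\label{lem-slice}
Let a compact connected Lie group $U$ act orthogonally on a Euclidean space $W$, and let $H$ be a closed, connected, normal subgroup with $U/H$ abelian. If the function $d(w)=\dim Uw-\dim Hw$ is not identically zero, then it takes the value $1$.
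\end{lemma}

\begin{proof}
We use induction on $\dim U$. The number $d(w)$ is the codimension of $\lie u_w+\lie h$ in $\lie u$. It is largest on the principal orbits, so it is positive on a dense set. Let $w\ne0$ lie in a nontrivial irreducible summand of $W$. The center of $\lie u$ acts on that summand through an algebra of dimension at most one, and together with $\lie h$ it spans $\lie u$. So $d(w)\le1$.

Suppose that $d(w)=0$, so that $\lie u_w/\lie h_w=\lie u/\lie h$. Let $d'$ be the analogous function for the action of $H_w^\circ\subseteq U_w^\circ$ on the normal space to the orbit at $w$. By the slice theorem $d(w+w')=d'(w')$ for small $w'$, and $d'$ is not identically zero. Since $\dim U_w<\dim U$, and since $d'$ is invariant under scaling, the induction hypothesis completes the proof.
\end{proof}

\begin{lemma}\label{lem-radical}
\begin{enumerate}[\rm (i)]
\item The groups $U$ and $K_2$ have the same orbits in $\lie n^*$.
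\item The irreducible tempered representations with values in the compact operators separate the points of $C^*_r(G)$.
\item The algebra $\lie n$ is at most two-step nilpotent.
\item There is a $K$-invariant abelian subalgebra $\lie e$, commuting with $\lie g_1\oplus\lie k_2$, with $\ad(\lie e)\subseteq\operatorname{Lie}(T)$ and
$\lie g=\lie g_1\oplus\lie k_2\oplus\lie e\oplus\lie n$ as vector spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $d(\ell)\le1$, and let $\xi\in\lie k^\perp$ be any extension of $\ell$. By Lemma~\ref{lem-liminal}, all points of $C\cdot\xi\subseteq\lie k^\perp$ are accessible. Each $Z\in\lie c$ is a $K^\circ$-invariant linear function on $\lie g^*$. So Theorem~\ref{thm-virial}, applied to $\{Z,a\}$, shows that each $K^\circ$-invariant polynomial $a$ is constant on $C\cdot\xi$. Thus $C\cdot\xi\subseteq K^\circ\cdot\xi$. The orbit of $\xi$ under the unipotent group $\{c_{\mathrm u}\}$ is then bounded, so it is a point. Using Lemma~\ref{lem-center} we get $T\ell\subseteq K^\circ\ell=K_2\ell$. So $d(\ell)=0$.

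Hence $d$ omits the value $1$, and by Lemma~\ref{lem-slice} it is identically zero. This is (i). Item (ii) follows from Lemma~\ref{lem-liminal}, because the representations $\Ind_N^G\tau_\ell$ are tempered and together faithful on $C^*_r(G)$.

We now know that every $\xi\in\lie k^\perp$ is accessible. By \eqref{eq-bracket}, for any abelian ideal of $\lie g$ contained in $\lie n$, all the functionals $\zeta_\eta$ vanish. So $\lie g$ acts on the ideal by skew-symmetric operators, and $\lie n$, which acts nilpotently, acts trivially. If $\lie n$ had three or more steps, the next-to-last nonzero term of its lower central series would be an abelian ideal that is not central in $\lie n$. This proves (iii).

By the first paragraph, $c_{\mathrm u}$ fixes $\lie k^\perp$ pointwise. So $(c_{\mathrm u}-1)\lie g\subseteq\lie k\cap\lie n=0$, and $\Ad(C)\subseteq T$. By Theorem~\ref{thm-virial}, the bracket of two elements of $\lie r^{K^\circ}$ also lies in $\lie k\cap\lie n=0$. So $\lie c=\lie r^{K^\circ}$ is abelian and $K$-invariant. For (iv), let $\lie e$ be a $K$-invariant complement to $\lie c\cap(\lie k_2+\lie n)$ in $\lie c$.
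\end{proof}

\subsection{Heisenberg relations}

In the following lemma we do not assume that $N$ is simply connected.

\begin{lemma}\label{lem-heisenberg}
Suppose that $\lie g=\lie l\oplus\lie v$ as vector spaces, where $\lie l\supseteq\lie k$ is a subalgebra that preserves $\lie v$ and acts on it by skew-symmetric operators. Suppose that $[\lie v,\lie v]\subseteq\lie z$, where $\lie z\subseteq\lie l$ is an abelian ideal that commutes with $\lie v$, and that either
\begin{enumerate}[\rm (a)]
\item $\lie z\cap\lie k=0$, or
\item $\lie z$ is the Lie algebra of a central torus in $G^\circ$.
\end{enumerate}
If the conclusion of Lemma~\textup{\ref{lem-radical}(ii)} holds, then $[\lie v,\lie v]=0$.
\end{lemma}

\begin{proof}
Suppose that $[\lie v,\lie v]\ne0$. Let $v_1,\dots,v_n$ be an orthonormal basis of $\lie v$, and put $x_j=-itv_j\in\U$. Then
\[
[x_j,x_k]=-i\hbar J_{jk},
\]
where $J_{jk}=-it[v_j,v_k]$ and $\hbar=t$ in case (a), while $J_{jk}=-i[v_j,v_k]$ and $\hbar=t^2$ in case (b). In both cases the $J_{jk}$ are symmetric elements of $\U$ that commute with one another and with the $x_j$. For $0\le m\le n$, define
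\[
c_m=\Tr\bigl((J^\top J)^m\bigr),\qquad u_m=\sum_{j,k}\bigl((J^\top J)^m\bigr)_{jk}\,x_jx_k .
\]
These symmetric elements commute with $\lie l$. They also commute with one another, because the commutator of the quadratic expressions with symmetric matrices $M$ and $M'$ is a multiple of the one with matrix $MJM'-M'JM$. Choose the inner product on $\lie g$ so that it extends the given one on $\lie v$, with $\lie l\perp\lie v$. Then $\Delta=\Delta_{\lie k}+t^2\Delta_{\lie l}+u_0$, so they all commute with $\Delta$.

At $t=0$ the $x_j$ and $J_{jk}$ are functions on the dual of a closed abelian subgroup of $G_0$, namely $\lie v\oplus\lie z$ in case (a), and the product of $\lie v$ with the torus in case (b). Let $q\ge1$ be the largest number of distinct nonzero singular values among the resulting real matrices $J$. The characters for which $J$ attains this number, and for which $u_1=|Jx|^2>0$, form a nonempty open set. The representations $\pi_0=\pi\circ\alpha$, with $\pi$ irreducible and compact-valued, are together faithful on $C^*_r(G_0)$, and hence on its multiplier algebra. So in one of them this open set has a nonzero spectral projection. Lemma~\ref{lem-paths} gives a path of joint eigenvalues $(c_m(t),u_m(t))$ for which $u_1(0)>0$, and for which the $c_m(0)$ correspond to $q$ distinct nonzero singular values.

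Now let $t>0$, and disintegrate $\pi_t$, restricted to $\exp(\lie v\oplus\lie z)$, over the characters of $\exp(\lie z)$. In each fiber $J$ is one of the real matrices considered above. The numbers $c_m(t)$ determine its singular values continuously. By the maximality of $q$, for small $t$ there are exactly $q$ distinct nonzero ones, $\omega_1(t)>\dots>\omega_q(t)$, and they are continuous down to $t=0$. Put $J$ in normal form. The part of $\sum x_j^2$ that belongs to $\omega_i$ is a sum of commuting harmonic oscillators, whose eigenvalues are integer multiples of $\hbar\omega_i$. Hence there are integers $n_i(t)$ with
\[
u_m(t)=\hbar\sum_{i=1}^qn_i(t)\,\omega_i(t)^{2m+1}\qquad(1\le m\le q).
\]
The Vandermonde matrix here is invertible, so the $n_i(t)$ are continuous for small $t>0$, and therefore constant. So $u_1(t)\to0$ as $t\to0$, contrary to $u_1(0)>0$.
\end{proof}

We return to the case where $N$ is simply connected. By Lemma~\ref{lem-radical}, case (a) applies with $\lie z=[\lie n,\lie n]$, with $\lie v$ a $U$-invariant complement to $\lie z$ in $\lie n$, and with $\lie l=\lie g_1\oplus\lie k_2\oplus\lie e\oplus\lie z$. We conclude that \emph{$N$ is abelian}.

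\subsection{Screw motions}

Write $V=N$. The universal cover of $G^\circ$ is $\widetilde L\ltimes V$, where $\widetilde L$ has Lie algebra $\lie g_1\oplus\lie k_2\oplus\lie e$. As $G/K$ is simply connected, the inverse image of $K^\circ$ is connected, and so the kernel of the covering lies in $\widetilde L$. Thus
\[
G^\circ=L\ltimes V,
\]
and $\lie e$ is central in the Lie algebra of $L$. From now on we replace $U$ by its image in $GL(V)$, which is the closure of the image of $L$.

For irreducible tempered representations, write $\pi\sim\pi'$ if they have no disjoint neighborhoods in the tempered dual. Fix a $K$-invariant inner product on $\lie g$ and put $D=\Delta_{\lie e}^{1/2}$.

\begin{lemma}\label{lem-step}
Let $p\in C^*(K^\circ)$ be the central projection associated to a finite, $K$-invariant set of $K^\circ$-types. For an irreducible tempered representation $\pi$ of $G$, let $\operatorname{sp}(\pi)$ be the spectrum of $D$ on the range of $\pi(p)$. There is a constant $\kappa$ such that
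\[
\pi\sim\pi',\quad\lambda\in\operatorname{sp}(\pi),\quad\lambda'\in\operatorname{sp}(\pi')\quad\Longrightarrow\quad|\lambda-\lambda'|\le\kappa .
\]
\end{lemma}

\begin{proof}
For $\varphi\in C_c(\R)$, the operator $\varphi(D)p$ is a multiplier of $C^*_r(G)$. So the set of $\pi$ for which $\operatorname{sp}(\pi)$ meets a given open interval is open. It therefore suffices to bound the diameter of $\operatorname{sp}(\pi)$. The restriction of $\pi$ to $G^\circ$ is a finite sum of $K$-conjugates of one irreducible representation, and $K$ commutes with $D$ and $p$. So we may work with $G^\circ$.

By Lemma~\ref{lem-radical}(i), the $L$-orbits in $V^*$ are $K_2$-orbits. By Mackey's theory, each irreducible representation of $G^\circ$ is $\Ind_{L_\eta V}^{G^\circ}\sigma\otimes e^{i\eta}$ with $\eta\in V^*$ and $\sigma$ irreducible, and it can be realized on vector-valued functions on $K^\circ$.

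For $Z\in\lie e$, let $Y\in\lie k_2$ be the element of least norm with $Y\cdot\eta=Z\cdot\eta$. It depends on $\eta$ only through the isotropy group $U_\eta$. There are finitely many of these up to conjugacy by $K_2$, so $|Y|\le\kappa_1|Z|$ with $\kappa_1$ independent of $\eta$. The element $Z-Y$ belongs to the Lie algebra of $L_\eta$ and is fixed by $L_\eta$, so it acts in $\sigma$ as a scalar. Since $Z$ is central in $L$, it acts in the induced representation as this scalar minus the right derivative by $Y$. On the range of $p$, that derivative has norm at most $\kappa_2|Y|$, where $\kappa_2$ depends only on $p$. So the joint spectrum of $\lie e$ on the range of $p$ has uniformly bounded diameter.
\end{proof}

\begin{lemma}\label{lem-lifting}
Suppose that $\rho\sim\rho'$ in the tempered dual of $G^\circ$, and that $\pi$ is an irreducible tempered representation of $G$ whose restriction contains $\rho$. Then there is some $\pi'\sim\pi$ whose restriction contains $\rho'$.
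\end{lemma}

\begin{proof}
Let $\sigma_n$ be a sequence converging to both $\rho$ and $\rho'$, and take limits along a free ultrafilter. By continuity of induction, $\|\pi(x)\|\le\lim\|(\Ind_{G^\circ}^G\sigma_n)(x)\|$. Each $\Ind_{G^\circ}^G\sigma_n$ has at most $[G:G^\circ]$ irreducible summands, and $\ker\pi$ is a prime ideal. So we can choose summands $\tau_n$ such that the ideal $I=\{x:\lim\|\tau_n(x)\|=0\}$ is contained in $\ker\pi$. Along the ultrafilter, $\tau_n$ converges to every irreducible representation of $C^*_r(G)/I$. The restriction of $\tau_n$ contains $\sigma_n$, so $\rho'$ vanishes on $I\cap C^*_r(G^\circ)$. Hence $\rho'$ is contained in the restriction of an irreducible representation $\pi'$ of $C^*_r(G)/I$.
\end{proof}

\begin{lemma}\label{lem-screw}
$\lie e=0$.
\end{lemma}

\begin{proof}
Suppose not. If $Z\in\lie e$ acts on $V$ in the same way as some $Y\in\lie k_2$, then by averaging we may take $Y$ central in $\lie k_2$. Then $Z-Y$ is central in $\lie g$, so it lies in $\lie n$, and $Z=0$. Hence $U$ has a character $\gamma$ that is trivial on the image of $K^\circ$, and whose differential on $\lie e$ has norm $\beta>0$.

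The representation $V\otimes\C$ of $U$ is faithful and self-dual, so $\gamma$ occurs in one of its tensor powers. Thus there are irreducible representations
\[
1=\rho^0,\ \rho^1,\ \dots,\ \rho^n=\gamma
\]
of $U$ with $\rho^{j+1}\subseteq\rho^j\otimes V$. Continue the sequence by $\rho^{j+n}=\rho^j\otimes\gamma$, and regard its terms as representations of $G^\circ$.

Let $\varpi$ be an irreducible, tempered, spherical representation of the adjoint group of $\lie g_1$, pulled back to $G^\circ$. It remains tempered, because the kernel of the quotient map is amenable. Its tensor product with any irreducible representation that is trivial on $G_1$ is irreducible and tempered.

Pairing the inclusion $\rho^{j+1}\to\rho^j\otimes V$ with a suitable $\eta\in V^*$ gives a nonzero $L_\eta$-map $\rho^{j+1}\to\rho^j$. So the two representations share an irreducible $L_\eta$-constituent $\sigma$, and both occur in $\Ind_{L_\eta}^L\sigma$. As $r\to0$, the irreducible representations
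\[
\varpi\otimes\Ind_{L_\eta V}^{G^\circ}\,\sigma\otimes e^{ir\eta}
\]
therefore converge to both $\varpi\otimes\rho^j$ and $\varpi\otimes\rho^{j+1}$. By Lemma~\ref{lem-lifting} there is a chain
\[
\pi^0\sim\pi^1\sim\pi^2\sim\cdots
\]
in the tempered dual of $G$, in which the restriction of $\pi^j$ contains $\varpi\otimes\rho^j$.

Only finitely many $K^\circ$-types occur in all of the $\rho^j$ together. Let $p$ be the projection for these types and their $K$-conjugates. Let $v_j$ be the tensor product of a spherical unit vector for $\varpi$ and a unit vector for $\rho^j$. Then $pv_j=v_j$. For $0<s\le1$ put $J=n\lceil1/s\rceil$. At the parameter $s$, the quantity $\langle v_j,\Delta v_j\rangle$ is $O(1+s^2j^2)$. So by Jensen's inequality there is $c>0$, independent of $s$, with
\[
\langle v_j,\pi^j(R_s)v_j\rangle\ge c\qquad(0\le j\le J).
\]
Moreover $Dv_0=0$, while $v_J$ is an eigenvector of $sD$ with eigenvalue in $[\beta,2\beta]$.

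Choose $\varphi_0,\varphi_1\in C_c(\R)$, supported in $(-\infty,\beta/3)$ and $(2\beta/3,\infty)$ respectively, with $\varphi_0(0)=1$ and $\varphi_1=1$ on $[\beta,2\beta]$. Fix $s$ so that $\varepsilon_f(s)<c$ for each of the three sections
\[
f=pR,\qquad f=\varphi_0(tD)\,pR,\qquad f=\varphi_1(tD)\,pR ,
\]
and transport the chain from $s$. By \eqref{eq-transport}, for $0<t\le s$ all the sets $\operatorname{sp}(\pi_t^j)$ with $j\le J$ are nonempty. The first contains a number less than $\beta/3t$, and the last contains a number greater than $2\beta/3t$. But transport is a homeomorphism, so $\pi_t^j\sim\pi_t^{j+1}$. Lemma~\ref{lem-step} gives $\beta/3t\le J\kappa$, which is false for small $t$.
\end{proof}

\subsection{Completion of the proof}
\label{subsec-completion}

\begin{proof}[Proof of Theorem~\ref{thm-necessity}]
If $N$ is simply connected, then Lemmas~\ref{lem-center}, \ref{lem-radical}, \ref{lem-heisenberg} and~\ref{lem-screw} show that $\lie g=\lie g_1\oplus(\lie k_2\ltimes\lie n)$ and $\lie k=\lie k_1\oplus\lie k_2$, with $\lie n$ abelian. So $G$ is of Mackey type.

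In general, let $T_0$ be the maximal compact subgroup of $N$. It is a torus, normal in $G$ and central in $G^\circ$, and the nilradical of $G/T_0$ is the simply connected group $N/T_0$. Averaging over $T_0$ defines a central projection $e$ in the multiplier algebra of $\A$, and $e\A$ is the algebra of sections of the deformation field of $G/T_0$. For each irreducible tempered $\pi$, the scalar $\pi(\alpha_t(e))\in\{0,1\}$ is continuous in $t$, and so $\alpha_t(e)=e$. Thus $G/T_0$ satisfies \eqref{eq-MC}, and hence is of Mackey type.

Let $\lie z$ be the Lie algebra of $T_0$. The semisimple summand of $\lie g/\lie z$ lifts to a semisimple ideal $\lie g_1$ of $\lie g$. Let $\lie k_2$ be the inverse image of the compact summand, and let $\lie v$ be a $K^\circ$-invariant linear lift of the abelian ideal. Then
\[
\lie g=\lie g_1\oplus(\lie k_2+\lie v),\qquad\lie k=\lie k_1\oplus\lie k_2,\qquad[\lie v,\lie v]\subseteq\lie z .
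\]
The closed subgroup $G_2$ with Lie algebra $\lie k_2+\lie v$ contains $N$ as a cocompact subgroup. So by the two permanence properties before Lemma~\ref{lem-liminal}, the regular representation of $G$ is liminal. Case (b) of Lemma~\ref{lem-heisenberg}, with $\lie l=\lie g_1\oplus\lie k_2$, now gives $[\lie v,\lie v]=0$, as required.
\end{proof}

Theorems~\ref{thm-sufficiency} and~\ref{thm-necessity}, with the remarks after \eqref{eq-MC}, prove the main theorem.

\begin{proof}[Proof of the Corollary]
If $G$ is complex and of Mackey type, then $\lie k_2\ltimes\lie v$ is the radical, and so it is a complex subalgebra. For $X$ in it, both $\ad X$ and $i\ad X$ have purely imaginary eigenvalues, so $\ad X$ is nilpotent. Hence $\lie k_2$ is central, and $\lie g$ is reductive. Conversely, if $\lie g$ is complex and reductive, then $\lie k_1$ is semisimple, so it lies in $\lie k$, and $G$ is of Mackey type.

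A connected semisimple group is of Mackey type exactly when the fixed algebra of a Cartan involution generates a compact subgroup, which happens exactly when the center is finite. For a simply connected solvable group both $\lie g_1$ and $\lie k$ are zero, and the condition is that $\lie g=\lie v$.
\end{proof}

\begin{thebibliography}{NWX99}

\bibitem[AC26]{AC26} A. Afgoustidis and P. Clare. The Mackey bijection as a stratified equivalence. arXiv:2602.22798.

\bibitem[Afg21]{Afg21} A. Afgoustidis. On the analogy between real reductive groups and Cartan motion groups: the Mackey--Higson bijection. \emph{Camb. J. Math.} 9, 2021.

\bibitem[BHY24]{BHY24} J. Bradd, N. Higson and R. Yuncken. Operator $K$-theory and tempiric representations. arXiv:2412.18924.

\bibitem[BJR90]{BJR90} C. Benson, J. Jenkins and G. Ratcliff. On Gelfand pairs associated with solvable Lie groups. \emph{Trans. Amer. Math. Soc.} 321, 1990.

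\bibitem[Bre72]{Bre72} G. Bredon. \emph{Introduction to compact transformation groups}. Academic Press, 1972.

\bibitem[Bro73]{Bro73} I. Brown. Dual topology of a nilpotent Lie group. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6, 1973.

\bibitem[CCH16]{CCH16} P. Clare, T. Crisp and N. Higson. Parabolic induction and restriction via $C^*$-algebras and Hilbert $C^*$-modules. \emph{Compos. Math.} 152, 2016.

\bibitem[CG90]{CG90} L. Corwin and F. Greenleaf. \emph{Representations of nilpotent Lie groups and their applications, Part I}. Cambridge University Press, 1990.

\bibitem[CHR25]{CHR25} P. Clare, N. Higson and A. Rom\'an. A Mackey embedding for reduced C*-algebras of real reductive groups. arXiv:2508.02504.

\bibitem[Dix77]{Dix77} J. Dixmier. \emph{$C^*$-algebras}. North-Holland, 1977.

\bibitem[Gre78]{Gre78} P. Green. The local structure of twisted covariance algebras. \emph{Acta Math.} 140, 1978.

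\bibitem[HC54]{HC54} Harish-Chandra. Representations of semisimple Lie groups III. \emph{Trans. Amer. Math. Soc.} 76, 1954.

\bibitem[Hig08]{Hig08} N. Higson. The Mackey analogy and $K$-theory. \emph{Contemp. Math.} 449, 2008.

\bibitem[Hoc65]{Hoc65} G. Hochschild. \emph{The structure of Lie groups}. Holden-Day, 1965.

\bibitem[HR20]{HR20} N. Higson and A. Rom\'an. The Mackey bijection for complex reductive groups and continuous fields of reduced group C*-algebras. \emph{Represent. Theory} 24, 2020. arXiv:1908.11008.

\bibitem[HS53]{HS53} G. Hochschild and J.-P. Serre. Cohomology of Lie algebras. \emph{Ann. of Math.} 57, 1953.

\bibitem[HW86]{HW86} R. Herb and J. Wolf. The Plancherel theorem for general semisimple groups. \emph{Compositio Math.} 57, 1986.

\bibitem[Kos75]{Kos75} B. Kostant. On the tensor product of a finite and an infinite dimensional representation. \emph{J. Funct. Anal.} 20, 1975.

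\bibitem[Mac75]{Mac75} G. Mackey. On the analogy between semisimple Lie groups and certain related semi-direct product groups. In \emph{Lie groups and their representations}, Halsted, 1975.

\bibitem[NWX99]{NWX99} V. Nistor, A. Weinstein and P. Xu. Pseudodifferential operators on differential groupoids. \emph{Pacific J. Math.} 189, 1999.

\bibitem[Vas06]{Vas06} S. Vassout. Unbounded pseudodifferential calculus on Lie groupoids. \emph{J. Funct. Anal.} 236, 2006.

\bibitem[Vin01]{Vin01} E. Vinberg. Commutative homogeneous spaces and co-isotropic symplectic actions. \emph{Russian Math. Surveys} 56, 2001.

\bibitem[Wol74]{Wol74} J. Wolf. \emph{Unitary representations on partially holomorphic cohomology spaces}. Mem. Amer. Math. Soc. 138, 1974.

\end{thebibliography}

\end{document}
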